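\documentclass[12pt,reqno]{amsart}

\usepackage{times}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb R}
\newcommand{\Comp}{\mathbb C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Le}{\mathcal L}
\newcommand{\K}{\mathcal K}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\CovPos}{\mathrm{CovPos}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\Dec}{\mathrm{Dec}}

\begin{document}

\title[A short route to entanglement detection under symmetry]
{A short route to entanglement detection under group symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

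\begin{abstract}
Symmetry is one of the few tools that make PPT entanglement tractable. Park, Jung, Park and Youn proved that, for irreducible $\pi_A$, the extremal unital positive $(\pi_B,\pi_A)$-covariant maps detect every entangled $(\overline{\pi_A}\otimes\pi_B)$-invariant state, and that no such state is PPT exactly when each of these maps is completely positive or completely copositive. We derive their theorem from the uniqueness of the nearest point in a closed convex set, without twirling and without quoting any duality theorem for positive maps. We then give direct proofs of their two applications, PPT=EB for hyperoctahedral channels and PPT=SEP across A-BC for $(U\otimes\overline U\otimes U)$-invariant states. Neither proof classifies positive maps or extreme points. In the tripartite case, every PPT state is the group average of a mixture of two explicit product vectors.
\end{abstract}

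\maketitle

\section{Introduction}

Entanglement is the resource behind quantum teleportation \cite{BBC93} and entanglement-based cryptography \cite{Ek91}, but deciding whether a state has it is NP-hard \cite{Gu03}. Separable states have positive partial transpose (PPT) \cite{Pe96}, and this condition is easy to test. It is therefore useful to know families of states on which it is also sufficient. Many such families are defined by a symmetry, beginning with the Werner states \cite{We89,VW01}.

Park, Jung, Park and Youn \cite{PJPY} gave a general criterion for such families. Let $\pi_A,\pi_B$ be unitary representations of a compact group, with $\pi_A$ irreducible. Their main theorem says that the extreme points of the set of unital positive $(\pi_B,\pi_A)$-covariant maps detect all entangled $(\overline{\pi_A}\otimes\pi_B)$-invariant states. They also showed that such an extreme point is decomposable only if it is completely positive (CP) or completely copositive (CCP), and that three conditions are equivalent:
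\begin{itemize}
\item no invariant PPT state is entangled (PPT=SEP);
\item every covariant PPT channel is entanglement-breaking (PPT=EB);
\item every positive covariant map, or just every extremal unital one, is decomposable (POS=DEC).
\end{itemize}

The proof in \cite{PJPY} starts from three duality theorems without symmetry \cite{HHH96,EK00,St82}. It transports them to the symmetric setting by twirling both operators and maps, and obtains compactness from the norm formula for positive maps. The later extension to mapping cones \cite[Section 3]{PY}, which is the version quoted in \cite{Pa26}, also twirls a general duality theorem.

In Section \ref{sec-main} we prove all of the statements above from one elementary fact: \emph{the point of a symmetric closed convex set nearest to an invariant point is invariant}. Applied to three convex sets, it gives an invariant entanglement witness, an invariant decomposition into CP and CCP parts, and an invariant PPT entangled state. Each object is invariant as constructed, so nothing has to be transported. The only outside results used are Choi's characterization of CP maps and basic finite-dimensional convexity.

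The ingredients of this argument are known. Witnesses were built from nearest separable states in \cite{PR02,BNT02}, and the symmetry of the nearest separable state is noted in \cite{PSW}. The sufficiency of invariant witnesses appears, for example, in \cite{LH16,SN21}. Our observation is that the nearest point argument gives the whole theorem.

The saving is greatest in the two applications, which account for most of the computation in \cite{PJPY}. Section \ref{sec-H} treats the channels
\begin{equation}\label{eq-channel}
\Phi(X)=a\frac{\Tr X}{d}\Id_d+bX+cX^T+(1-a-b-c)\operatorname{diag}(X),
\end{equation}
and Section \ref{sec-U} treats the $(U\otimes\overline U\otimes U)$-invariant states. In \cite{PJPY}, each case is settled by determining the positive, CP and CCP covariant maps and listing the extremal positive ones. The tripartite case takes three lemmas and three appendices, one of them for $d=2$. We instead exhibit product vectors with the required expectation values, following the general method of \cite{VW01,EW01}. The main new step is formula \eqref{eq-XY}, which does this in closed form for every $d\geq2$. The lists of extremal maps are then unnecessary, and we do not rederive them. Nor do we revisit the separate examples for tripartite Werner states in \cite[Section 5.1]{PJPY}.

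\section{Preliminaries}

\subsection{Separable and decomposable operators}

Let $H_A=\Comp^{d_A}$ and $H_B=\Comp^{d_B}$. We regard the Hermitian operators on $H_A\otimes H_B$ as a Euclidean space with inner product $\Tr(WZ)$. Write $Z^\Gamma$ for the transpose of $Z$ on the first factor, so that $\Tr(W^\Gamma Z)=\Tr(WZ^\Gamma)$. An operator $Z$ is \emph{PPT} if $Z\geq0$ and $Z^\Gamma\geq0$. The cones of \emph{separable} and of \emph{decomposable} operators are
\[
\Sep=\Big\{\sum_{i=1}^n X_i\otimes Y_i: X_i,Y_i\geq0\Big\},\qquad
\Dec=\{P+Q:P\geq0,\ Q^\Gamma\geq0\}.
\]
The first is generated by the product states, and the second by the states and their partial transposes. Both generating sets are compact and lie in the hyperplane $\Tr Z=1$. The same holds for their convex hulls, so both cones are closed.

An operator $W$ is \emph{block-positive} if $\Tr(WZ)\geq0$ for all $Z\in\Sep$. Such an operator is Hermitian, and every element of $\Dec$ is block-positive.

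\subsection{Invariant operators and covariant maps}

Let $\pi_A,\pi_B$ be unitary representations of a compact group $G$ on $H_A,H_B$, and put $\pi=\overline{\pi_A}\otimes\pi_B$. An operator is \emph{invariant} if it commutes with every $\pi(g)$, and $\Inv(\pi)$ is the space of these operators. A set of operators is \emph{stable} if conjugation by every $\pi(g)$ preserves it. Partial transposition turns conjugation by $\pi(g)$ into conjugation by $\pi_A(g)\otimes\pi_B(g)$. Hence $\{Q:Q^\Gamma\geq0\}$ is stable, and so are $\Sep$ and $\Dec$.

A linear map $\Le:B(H_B)\to B(H_A)$ is \emph{$(\pi_B,\pi_A)$-covariant} if
\[
\Le(\pi_B(g)Y\pi_B(g)^*)=\pi_A(g)\Le(Y)\pi_A(g)^*
\]
for all $g$ and $Y$, and similarly for maps in the other direction. We write $\CovPos_1(\pi_B,\pi_A)$ for the set of unital positive covariant maps. A map is CCP if its composition with the transpose is CP, and \emph{decomposable} if it is the sum of a CP map and a CCP map.

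Operators $W$ on $H_A\otimes H_B$, maps $\Phi_W:B(H_A)\to B(H_B)$ and their adjoints $\Le_W:B(H_B)\to B(H_A)$ are in linear bijection through
\begin{equation}\label{eq-choi}
d_A\Tr\big(W(X^T\otimes Y)\big)=\Tr\big(\Phi_W(X)Y\big)=\Tr\big(X\Le_W(Y)\big).
\end{equation}
With $|\Omega\ra=d_A^{-1/2}\sum_j|jj\ra$, this says that $W=(\id\otimes\Phi_W)(|\Omega\ra\la\Omega|)$ is the normalized \emph{Choi matrix} of $\Phi_W$, and that
\begin{equation}\label{eq-pair}
\Tr(WZ)=\la\Omega|(\id\otimes\Le_W)(Z)|\Omega\ra\quad\text{for all }Z.
\end{equation}
Choi's theorem \cite{Ch75} states that a map, or equivalently its adjoint, is CP if and only if its Choi matrix is positive. A \emph{channel} is a trace-preserving CP map. It is called PPT, or \emph{entanglement-breaking} (EB), if its Choi matrix is PPT, or separable, respectively.

\begin{lemma}\label{lem-dict}
\begin{enumerate}
\item The map $\Le_W$ is positive, CP, CCP, or decomposable if and only if $W$ is block-positive, $W\geq0$, $W^\Gamma\geq0$, or $W\in\Dec$, respectively.
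\item Invariance of $W$, covariance of $\Phi_W$ and covariance of $\Le_W$ are equivalent.
\item If $\pi_A$ is irreducible and $W$ is invariant, then $\Le_W$ is unital (equivalently, $\Phi_W$ is trace-preserving) if and only if $\Tr W=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $X,Y\geq0$ in \eqref{eq-choi}, use Choi's theorem, and note that $\Le_{W^\Gamma}(Y)=\Le_W(Y)^T$. Each condition in (2) says that \eqref{eq-choi} is unchanged when $X$ and $Y$ are conjugated by $\pi_A(g)$ and $\pi_B(g)$. In (3), $\Le_W(\Id)$ commutes with $\pi_A$, so it is a scalar. Taking $X$ and $Y$ to be identities in \eqref{eq-choi} shows that this scalar is $\Tr W$.
\end{proof}

\section{Entanglement under group symmetry via nearest points}\label{sec-main}

Recall that a nonempty closed convex subset of a Euclidean space has a unique point nearest to any given point.

\begin{lemma}\label{lem-near}
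Let $C$ be a nonempty stable closed convex set of Hermitian operators, and let $X$ be Hermitian and invariant.
\begin{enumerate}
\item The point $Y$ of $C$ nearest to $X$ is invariant.
\item If $C$ is a cone and $X\notin C$, then the invariant operator $R=Y-X$ satisfies $\Tr(RX)<0\leq\Tr(RZ)$ for all $Z\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Conjugation by $\pi(g)$ is an isometry that fixes $X$ and preserves $C$. By uniqueness it fixes $Y$.

(2) The cone contains $Y+tZ$ for $t\geq0$ and $Y+tY$ for $t\geq-1$. Differentiating the squared distance to $X$ at $t=0$ gives $\Tr(RZ)\geq0$ and $\Tr(RY)=0$. Hence $\Tr(RX)=-\Tr(R^2)<0$.
\end{proof}

The three parts of the next theorem are Theorem 3.9, Theorem 3.11 and Corollary 3.8 of \cite{PJPY}, the last one together with the extremal form stated in the abstract of that paper.

\begin{theorem}\label{thm-main}
Suppose that $\pi_A$ is irreducible, and let $\mathcal E$ be the set of extreme points of $\CovPos_1(\pi_B,\pi_A)$.
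\begin{enumerate}
\item Every invariant state $\rho$ is the Choi matrix of a $(\pi_A,\pi_B)$-covariant channel $\Phi$, and the following are equivalent.
\begin{enumerate}
\item $\rho$ is separable, i.e., $\Phi$ is EB.
\item $(\id\otimes\Le)(\rho)\geq0$, i.e., $\Le\circ\Phi$ is CP, for all $\Le\in\CovPos_1(\pi_B,\pi_A)$.
\item $(\id\otimes\Le)(\rho)\geq0$, i.e., $\Le\circ\Phi$ is CP, for all $\Le\in\mathcal E$.
\end{enumerate}
\item A map in $\mathcal E$ is decomposable if and only if it is CP or CCP.
\item The following are equivalent.
\begin{enumerate}
\item Every invariant PPT state is separable.
\item Every $(\pi_A,\pi_B)$-covariant PPT channel is EB.
\item Every positive $(\pi_B,\pi_A)$-covariant map is decomposable.
\item Every map in $\mathcal E$ is decomposable.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem-dict}, the invariant states are exactly the Choi matrices of covariant channels. Moreover, $\Le\circ\Phi$ has Choi matrix $(\id\otimes\Le)(\rho)$. This accounts for all the statements about channels.

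The same lemma identifies $\CovPos_1(\pi_B,\pi_A)$ with the closed convex set
\[
\K=\{W\in\Inv(\pi):W\text{ is block-positive},\ \Tr W=1\}.
\]
Any unit product vector $\xi$ belongs to an orthonormal product basis, so a block-positive $W$ satisfies $0\leq\la\xi|W|\xi\ra\leq\Tr W$. The projections $|\xi\ra\la\xi|$ span all operators. Hence $\K$ is compact, and a nonzero block-positive operator has positive trace.

(1) The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are immediate. If $\rho$ is entangled, Lemma \ref{lem-near}(2) with $C=\Sep$ gives, after scaling, some $W\in\K$ with $\Tr(W\rho)<0$. A linear function on $\K$ attains its minimum at an extreme point, so
\begin{equation}\label{eq-witness}
\rho\text{ is entangled}\ \Longrightarrow\ \Tr(W\rho)<0\text{ for some }W\in\Ext(\K).
\end{equation}
By \eqref{eq-pair}, the map $\Le_W\in\mathcal E$ then violates (c).

(2) Let $W\in\Ext(\K)\cap\Dec$. The set $C=\{P\geq0:(W-P)^\Gamma\geq0\}$ is nonempty, stable, closed and convex, so it contains an invariant $P$ by Lemma \ref{lem-near}(1) with $X=0$. Both $P$ and $W-P$ are nonnegative multiples of elements of $\K$. By extremality, $W$ is a positive multiple of one of them. Thus $W\geq0$ or $W^\Gamma\geq0$. The converse is trivial.

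(3) Suppose that (c) fails, so that some invariant block-positive $W$ lies outside $\Dec$. Lemma \ref{lem-near}(2) with $C=\Dec$ gives an invariant $R$ that pairs nonnegatively with $\Dec$ and has $\Tr(RW)<0$. The first property says that $R$ is PPT, and the second shows that $R\notin\Sep$. So $R/\Tr R$ violates (a). This proves (a)$\Rightarrow$(c), and (c)$\Rightarrow$(d) is trivial. Finally, PPT states pair nonnegatively with $\Dec$, so (d)$\Rightarrow$(a) follows from \eqref{eq-witness}.
\end{proof}

\begin{remark}\label{rmk-general}
Irreducibility was used only to interpret the condition $\Tr W=1$. Thus \eqref{eq-witness} and the equivalence of (3a) and (3c) hold for arbitrary $\pi_A$, which gives \cite[Theorem 3.2, Corollary 3.4]{PJPY}. If $\pi_B$ is irreducible instead, then $\Phi_W(\Id)$ is a scalar, and $W\mapsto\frac{d_B}{d_A}\Le_W$ identifies $\K$ with the trace-preserving positive covariant maps. The same proof then gives the trace-preserving variants in \cite[Remark 3.10, Theorem 3.11]{PJPY}.
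\end{remark}

For the applications we use the following consequence, which is the principle of \cite[Section II]{VW01}.

\begin{corollary}\label{cor-match}
Let $\rho$ be an invariant state. If some $\sigma\in\Sep$ satisfies $\Tr(\sigma Z)=\Tr(\rho Z)$ for all $Z\in\Inv(\pi)$, then $\rho$ is separable.
\end{corollary}

\begin{proof}
We have $\Tr(W\rho)=\Tr(W\sigma)\geq0$ for all $W\in\K$. Apply \eqref{eq-witness}.
\end{proof}

\section{PPT=EB for hyperoctahedral quantum channels}\label{sec-H}

From now on $d\geq2$. Let $H$ range over the $d\times d$ signed permutation matrices. The second sentence below is \cite[Theorem 4.1]{PJPY}.

\begin{theorem}\label{thm-H}
Every PPT state in $\Inv(H\otimes H)$ is separable. In particular, a channel of the form \eqref{eq-channel} is EB if and only if it is PPT.
\end{theorem}

\begin{proof}
[\textbf{Step 1}] We choose coordinates. Put
\[
D=\sum_i|ii\ra\la ii|,\qquad E=\sum_{i,j}|ii\ra\la jj|,\qquad F=\sum_{i,j}|ij\ra\la ji|.
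\]
Let $Z$ be invariant. Sign changes force $\la ij|Z|kl\ra=0$ unless the four indices are equal in pairs. Permutations force the remaining entries to depend only on which indices are equal. So $\Inv(H\otimes H)$ is spanned by $\Id,D,E,F$, and it contains the Choi matrix
\[
\frac{a}{d^2}\Id+\frac bdE+\frac cdF+\frac{1-a-b-c}{d}D
\]
of \eqref{eq-channel}. By Corollary \ref{cor-match}, it suffices to show that the triple
\[
(x,y,y')=\big(\Tr(\rho D),\Tr(\rho E),\Tr(\rho F)\big)
\]
of any PPT state $\rho$ is also the triple of a separable state.

[\textbf{Step 2}] We bound the triple. The projections $E/d$, $D$ and $(\Id+F)/2$ have increasing ranges, so $0\leq E\leq dD$ and $2D-\Id\leq F\leq\Id$. Partial transposition fixes $D$ and exchanges $E$ and $F$. Evaluating these inequalities in both $\rho$ and $\rho^\Gamma$ gives
\[
0\leq x\leq1,\qquad \max(0,2x-1)\leq y,y'\leq\min(1,dx).
\]
For each $x$ this describes a square, whose corners move affinely in $x$ between the values $0,\frac1d,\frac12,1$. By convexity we need only realize the squares at these values.

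[\textbf{Step 3}] We exhibit product vectors. For unit vectors $u,v$, the triple of $u\otimes v$ is
\[
\Big(\sum_j|u_jv_j|^2,\ \Big|\sum_ju_jv_j\Big|^2,\ \Big|\sum_j\overline{u_j}v_j\Big|^2\Big).
\]
At $x=0$ and $x=1$ the square is a single point, realized by $|12\ra$ and $|11\ra$ respectively. At $x=1/k$ with $k\in\{2,d\}$ it is $[0,1]^2$. The vectors
\[
u=\frac1{\sqrt k}\sum_{j=1}^k e^{\mathrm ij(\theta-\varphi)/2}|j\ra,\qquad
v=\frac1{\sqrt k}\sum_{j=1}^k e^{\mathrm ij(\theta+\varphi)/2}|j\ra
\]
give the triple $(1/k,f(\theta),f(\varphi))$, where $f(\theta)=|\frac1k\sum_{j=1}^ke^{\mathrm ij\theta}|^2$. Since $f$ is continuous with $f(0)=1$ and $f(2\pi/k)=0$, these triples fill the square.
\end{proof}

\begin{remark}
This argument extends \cite[Example 3]{VW01}, where orthogonal symmetry leads to a single square. By Remark \ref{rmk-general}, it also shows that every positive $(H,H)$-covariant map is decomposable. For further work on this family and its relatives, see \cite{NP,GNS}.
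\end{remark}

\section{PPT=SEP in tripartite systems with $U\otimes\overline U\otimes U$ symmetry}\label{sec-U}

Let $H_A=H_B=H_C=\Comp^d$, and let $U$ range over the $d\times d$ unitary matrices. In this section, separability and the PPT property refer to the bipartition A-BC. The following is \cite[Theorem 5.6]{PJPY}.

\begin{theorem}\label{thm-U}
A state in $\Inv(U\otimes\overline U\otimes U)$ is A-BC separable if and only if it is A-BC PPT.
\end{theorem}

We first fix coordinates. Let $F_{AB},F_{AC},F_{BC}$ be the flips of the indicated factors, and define $J_1,J_2:\Comp^d\to(\Comp^d)^{\otimes3}$ by
\[
J_1|v\ra=\sum_j|jj\ra\otimes|v\ra,\qquad J_2|v\ra=\sum_j|v\ra\otimes|jj\ra.
\]
Then
\begin{equation}\label{eq-J}
J_1^*J_1=J_2^*J_2=d\,\Id_d,\qquad J_1^*J_2=\Id_d,\qquad F_{AC}J_1=J_2.
\end{equation}
By Schur--Weyl duality \cite[Theorem 7.15]{Wat18}, the operators commuting with every $U\otimes U\otimes U$ are spanned by the six permutations of the factors. Transposing the middle factor shows that $\Inv(U\otimes\overline U\otimes U)$ is spanned by $\Id$, $F_{AC}$ and the four operators $J_aJ_b^*$. Since $J_2J_1^*=(J_1J_2^*)^*$, the pairing of a Hermitian operator $Z$ with this space is determined by
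\[
m(Z)=\big(\Tr Z,\ \Tr(ZJ_1J_1^*),\ \Tr(ZF_{AC}),\ \Tr(ZJ_2J_2^*),\ \Tr(ZJ_1J_2^*)\big).
\]

For $X\in M_d(\Comp)$, let $\sigma_X=|\xi\ra\la\xi|$, where $|\xi\ra=|1\ra\otimes\sum_{j,k}X_{jk}|jk\ra$ is a product vector for A-BC. We have $J_1^*|\xi\ra=\sum_kX_{1k}|k\ra$ and $J_2^*|\xi\ra=(\Tr X)|1\ra$, and so
\begin{equation}\label{eq-m}
m(\sigma_X)=\Big(\sum_{j,k}|X_{jk}|^2,\ \sum_k|X_{1k}|^2,\ \sum_j|X_{j1}|^2,\ |\Tr X|^2,\ \overline{X_{11}}\Tr X\Big).
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-U}}]
Separable states are PPT. Conversely, let $\rho$ be an invariant PPT state, and write $m(\rho)=(1,r,s,t,z)$.

[\textbf{Step 1}] We may assume $r\leq s$. Indeed, the involution $\Theta(Z)=F_{BC}Z^\Gamma F_{BC}$ preserves separability, and $\Theta(\rho)$ is again a PPT state. It commutes with every $\overline U\otimes U\otimes\overline U$, so it is invariant. Finally, $\Theta$ is self-adjoint for the trace pairing and
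\[
\Theta(J_1J_1^*)=F_{BC}F_{AB}F_{BC}=F_{AC}.
\]
Hence replacing $\rho$ by $\Theta(\rho)$ exchanges $r$ and $s$.

[\textbf{Step 2}] We draw two consequences from $\rho\geq0$. First, $r,t\geq0$ and $|z|^2\leq rt$, by the Cauchy--Schwarz inequality for $\rho^{1/2}J_1$ and $\rho^{1/2}J_2$. So there are $\alpha,\gamma\geq0$ and $\beta\in\Comp$ with
\[
r=\alpha^2,\qquad z=\alpha\beta,\qquad t=|\beta|^2+\gamma^2,
\]
where we take $\beta=0$ if $r=0$.

Second, let $J=J_1-J_2$. By \eqref{eq-J}, $J^*J=2(d-1)\Id_d$ and $F_{AC}J=-J$. Thus $JJ^*/(2d-2)$ is a projection of rank $d$ lying under the projection $(\Id-F_{AC})/2$. Evaluating both in $\rho$ gives
\[
\delta:=1-s-\frac{r+t-2\operatorname{Re}z}{d-1}\geq0.
\]
For $d=2$ both projections have rank $2$, so $\delta=0$.

[\textbf{Step 3}] Write $e_{jk}=|j\ra\la k|$ and $N=\frac1{d-1}\sum_{j=2}^de_{jj}$, and set
\begin{equation}\label{eq-XY}
X=\alpha e_{11}+(\beta-\alpha)N,\qquad
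Y=\gamma N+\sqrt{s-r}\,e_{21}+\sqrt\delta\,e_{23}.
\end{equation}
The last term is omitted when $d=2$. By \eqref{eq-m},
\begin{align*}
m(\sigma_X)&=\Big(r+\frac{|\beta-\alpha|^2}{d-1},\ r,\ r,\ |\beta|^2,\ z\Big),\\
m(\sigma_Y)&=\Big(\frac{\gamma^2}{d-1}+s-r+\delta,\ 0,\ s-r,\ \gamma^2,\ 0\Big).
\end{align*}
Since $|\beta-\alpha|^2+\gamma^2=r+t-2\operatorname{Re}z$, these add up to $(1,r,s,t,z)=m(\rho)$. Corollary \ref{cor-match}, applied to $\sigma_X+\sigma_Y$, shows that $\rho$ is separable.
\end{proof}

\begin{remark}
The proof gives an explicit separable decomposition. Let $\sigma=\sigma_X+\sigma_Y$, or its image under $\Theta$ if $\rho$ was replaced in Step 1. In both cases $\sigma=e_{11}\otimes\tau$ for a state $\tau$ of rank at most two, and
\[
\rho=\int Ue_{11}U^*\otimes(\overline U\otimes U)\,\tau\,(\overline U\otimes U)^*\,dU
\]
for the normalized Haar measure. Indeed, the difference of the two sides is invariant and orthogonal to every invariant operator.
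\end{remark}

\begin{remark}
The consequences drawn in \cite[Section 5.2]{PJPY} follow as they do there. The quantum orthogonally invariant states are those in the span of $\Id$ and the $J_aJ_b^*$, so Theorem \ref{thm-U} applies to them. By Theorem \ref{thm-main}(3), every positive $(\overline U\otimes U,\overline U)$-covariant map is decomposable, and so is its adjoint. This is the answer given in \cite{PJPY} to the decomposability question of \cite{COS18}.
\end{remark}

\begin{thebibliography}{PJPY23}

\bibitem[BBC+93]{BBC93}
C.~H. Bennett, G.~Brassard, C.~Cr\'epeau, R.~Jozsa, A.~Peres, and W.~K. Wootters.
Teleporting an unknown quantum state via dual classical and Einstein--Podolsky--Rosen channels.
\emph{Phys. Rev. Lett.}, 70:1895--1899, 1993.

\bibitem[BNT02]{BNT02}
R.~A. Bertlmann, H.~Narnhofer, and W.~Thirring.
Geometric picture of entanglement and Bell inequalities.
\emph{Phys. Rev. A}, 66:032319, 2002.

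\bibitem[Cho75]{Ch75}
M.-D. Choi.
Completely positive linear maps on complex matrices.
\emph{Linear Algebra Appl.}, 10:285--290, 1975.

\bibitem[COS18]{COS18}
B.~Collins, H.~Osaka, and G.~Sapra.
On a family of linear maps from $M_n(\mathbb C)$ to $M_{n^2}(\mathbb C)$.
\emph{Linear Algebra Appl.}, 555:398--411, 2018.

\bibitem[EK00]{EK00}
M.-H. Eom and S.-H. Kye.
Duality for positive linear maps in matrix algebras.
\emph{Math. Scand.}, 86:130--142, 2000.

\bibitem[Eke91]{Ek91}
A.~K. Ekert.
Quantum cryptography based on Bell's theorem.
\emph{Phys. Rev. Lett.}, 67:661--663, 1991.

\bibitem[EW01]{EW01}
T.~Eggeling and R.~F. Werner.
Separability properties of tripartite states with $U\otimes U\otimes U$ symmetry.
\emph{Phys. Rev. A}, 63:042111, 2001.

\bibitem[GNS25]{GNS}
A.~Gulati, I.~Nechita, and S.~Singh.
Entanglement in cyclic sign invariant quantum states.
arXiv:2501.04786, 2025.

\bibitem[Gur03]{Gu03}
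L.~Gurvits.
Classical deterministic complexity of Edmonds' problem and quantum entanglement.
In \emph{Proc. 35th ACM Symposium on Theory of Computing}, pages 10--19, 2003.

\bibitem[HHH96]{HHH96}
M.~Horodecki, P.~Horodecki, and R.~Horodecki.
Separability of mixed states: necessary and sufficient conditions.
\emph{Phys. Lett. A}, 223:1--8, 1996.

\bibitem[LH16]{LH16}
L.~Lami and M.~Huber.
Bipartite depolarizing channels.
arXiv:1603.02158, 2016.

\bibitem[NP24]{NP}
I.~Nechita and S.-J. Park.
Random covariant quantum channels.
arXiv:2403.03667, 2024.

\bibitem[Par26]{Pa26}
S.-J. Park.
$k$-Positivity and high-dimensional bound entanglement under symplectic group symmetries.
arXiv:2602.09860, 2026.

\bibitem[Per96]{Pe96}
A.~Peres.
Separability criterion for density matrices.
\emph{Phys. Rev. Lett.}, 77:1413--1415, 1996.

\bibitem[PJPY23]{PJPY}
S.-J. Park, Y.-G. Jung, J.~Park, and S.-G. Youn.
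A universal framework for entanglement detection under group symmetry.
arXiv:2301.03849, 2023.

\bibitem[PR02]{PR02}
A.~O. Pittenger and M.~H. Rubin.
The geometry of entanglement witnesses and local detection of entanglement.
arXiv:quant-ph/0207024, 2002.

\bibitem[PSW18]{PSW}
P.~Pandya, O.~Sakarya, and M.~Wie\'sniak.
Hilbert--Schmidt distance and entanglement witnessing.
arXiv:1811.06599, 2018.

\bibitem[PY23]{PY}
S.-J. Park and S.-G. Youn.
$k$-positivity and Schmidt number under orthogonal group symmetries.
arXiv:2306.00654, 2023.

\bibitem[SN21]{SN21}
S.~Singh and I.~Nechita.
Diagonal unitary and orthogonal symmetries in quantum theory.
\emph{Quantum}, 5:519, 2021.

\bibitem[St{\o}82]{St82}
E.~St{\o}rmer.
Decomposable positive maps on $C^*$-algebras.
\emph{Proc. Amer. Math. Soc.}, 86:402--404, 1982.

\bibitem[VW01]{VW01}
K.~G.~H. Vollbrecht and R.~F. Werner.
Entanglement measures under symmetry.
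\emph{Phys. Rev. A}, 64:062307, 2001.

\bibitem[Wat18]{Wat18}
J.~Watrous.
\emph{The Theory of Quantum Information}.
Cambridge University Press, 2018.

\bibitem[Wer89]{We89}
R.~F. Werner.
Quantum states with Einstein--Podolsky--Rosen correlations admitting a hidden-variable model.
\emph{Phys. Rev. A}, 40:4277--4281, 1989.

\end{thebibliography}

\end{document}
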